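\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\glp}{\mathsf{GLP}}
\newcommand{\ea}{\mathrm{EA}}
\newcommand{\pa}{\mathrm{PA}}
\newcommand{\On}{\mathsf{On}}
\newcommand{\A}{\mathcal A}
\newcommand{\D}[1]{\langle #1\rangle}

\begin{document}

\title{Well-founded orders on the full Japaridze algebra:\\ arbitrary formulas and their Turing progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Each ordinal $\xi$ orders the formulas of the transfinite provability logic $\glp$ by $\xi$-consistency strength. Fern\'andez-Duque and Joosten computed the ranks of these orders on worms and related them to Turing progressions. We do the same for all consistent formulas, with propositional variables and arbitrary ordinal modalities. We give a calculus for the ranks and characterize the sequences of ranks that occur. For finite modalities, the ranks of a formula are the least proof-theoretic ordinals of its arithmetical realizations, and some realization has exactly the $\Pi_1$ consequences of the corresponding Turing progression.
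\end{abstract}

\section{Introduction}

This paper continues the study by Fern\'andez-Duque and Joosten \cite{FJII,FJ} of the well-founded relations in the polymodal provability logic $\glp$, which has a consistency operator $\D\xi$ for every ordinal $\xi$. The relations in question are
\[
\phi<_\xi\psi\ \ :\Leftrightarrow\ \ \glp\vdash\psi\to\D\xi\phi .
\]
Those authors restrict them to \emph{worms}, the formulas $\D{\alpha_1}\ldots\D{\alpha_n}\top$. Their main theorem says that the $<_\xi$-rank of a worm $A$ is $\ell^\xi o(A)$, where $o(A)$ is its $<_0$-rank and $\ell^\xi$ is a transfinite iterate of the end-exponent function. For finite modalities, they also show that these ranks describe the theory $T+A$ as a union of Turing progressions of the base theory $T$.

We remove the restriction to worms from both results. Let $\Omega_\xi(\phi)$ be the rank of $\phi$ under $<_\xi$ among \emph{all} consistent formulas. From $\phi$ we construct a finite set of worms $\A(\phi)$ such that, for every $\xi$,
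\[
\Omega_\xi(\phi)=\min_{A\in\A(\phi)}\ell^\xi o(A)
\]
(Theorem \ref{main}). Worms keep their old ranks, but new sequences of ranks appear. A sequence $f$ occurs if and only if $f(\xi+\zeta)\leq\ell^\zeta f(\xi)$ always holds, with equality on short enough intervals ending in a limit ordinal (Theorem \ref{global}).

Now let $\phi$ have finite modalities. We show that $\Omega_n(\phi)$ is the least $\Pi_{n+1}$-ordinal of a theory $T+\phi^*$, where $*$ ranges over arithmetical realizations, and that one realization attains all these minima. For a suitable realization, $T+\phi^*$ has precisely the $\Pi_1$ consequences of $\Omega_0(\phi)$ times iterated consistency (Theorem \ref{turing}). Finally, we give a decidable criterion for $T+\phi^*$ to be, for some realization, equal to the union of its progressions (Theorem \ref{equal}).

\subsection{Background}

Japaridze \cite{Jap} introduced $\glp_\omega$ and extended Solovay's completeness theorem \cite{Sol} to it; see also \cite{Ign,Bek11}. Beklemishev \cite{Bek04,Veblen} used worms as ordinal notations. He also showed that, for $\phi$ variable-free and consistent, $\D0\phi$ is equivalent to a worm, which settles our rank problem for $<_0$ on such formulas. The variable-free fragment has a universal model, due to Ignatiev \cite{Ign} and made transfinite in \cite{Models}. Its worlds, the \emph{$\ell$-sequences}, are now known to be the sequences of proof-theoretic ordinals, or \emph{spectra}, of theories \cite{Joo,Bek18,Bek22}. We shall see that only some of them belong to formulas.

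Variables cannot be eliminated by substitution: $\D0(p\wedge[0]\bot)\wedge\D0(\neg p\wedge[0]\bot)$ is consistent, while its variable-free instances are not. Mere well-foundedness in the presence of variables follows from topological completeness \cite{BG,Poly}, and Shamkanov \cite{Sha25} has studied algebras with this property. In $\glp_\omega$, his uniform interpolation theorem \cite{Sha11} would give another way of reducing ranks to the variable-free case. We use none of these results. In the Lindenbaum algebra of arithmetic itself there are infinite $<_0$-descending chains (see \cite{PW}).

Our main tool is Theorem \ref{atom}, which gives a realization under which $\phi$ follows from a specified variable-free formula. For one modality this is the idea behind Artemov's traces \cite{Art}. Our finite trees are a version of Beklemishev's models for the logic $\mathsf J$ \cite{Bek10,Bek11}. They are close in spirit to the proof-search trees of Becker and Sierra Miranda \cite{BS}, who announce a treatment of $\glp$ by their method. As in \cite{JJM}, we work with Solovay sentences without a Solovay function. The polymodal constructions that we know of are carried out over $\pa$, which is too strong a base for our progressions. Lemma \ref{select} lets us work over elementary arithmetic $\ea$ instead.

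\subsection{The logics $\glp_\Lambda$}

Formulas are built from $\top$ and variables with $\neg$, $\wedge$ and $\D\xi$, and $[\xi]$ abbreviates $\neg\D\xi\neg$. The logic $\glp$ is the least logic that is normal in each $[\xi]$ and contains
\[
[\xi]([\xi]\phi\to\phi)\to[\xi]\phi,\qquad
[\xi]\phi\to[\zeta]\phi,\qquad
\D\xi\phi\to[\zeta]\D\xi\phi\qquad(\xi<\zeta).
\]
Each $[\xi]$ is provably transitive. Allowing only modalities below $\Lambda$ gives $\glp_\Lambda$, over which $\glp$ is conservative \cite{BFJ}. We write $\phi\vdash\psi$ for $\glp\vdash\phi\to\psi$, and call $\phi$ \emph{consistent} if $\phi\nvdash\bot$.

\subsection{Worms and their order-types}

Let $S_\xi$ be the class of worms with no modality below $\xi$. A worm $A$ splits into its longest initial segment $h_\xi(A)$ in $S_\xi$ and a remainder $r_\xi(A)$, and it is equivalent to $h_\xi(A)\wedge r_\xi(A)$. The remainder is $\top$ or starts with a modality below $\xi$, so it implies $[\xi]r_\xi(A)$. Therefore
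\begin{equation}\label{head}
A\wedge\D\xi h_\xi(A)\ \vdash\ \D\xi A\ \vdash\ \D0A .
\end{equation}

Let $e\alpha=-1+\omega^\alpha$, and let $\ell(\alpha+\omega^\beta)=\beta$ and $\ell0=0$. Their transfinite iterates $e^\xi$ and $\ell^\xi$ are the hyperexponentials and hyperlogarithms of \cite{Hyp}. Each $e^\xi$ is strictly increasing, $\ell^0$ is the identity, $\ell^1=\ell$, and
\[
\ell^{\xi+\zeta}=\ell^\zeta\ell^\xi,\qquad \ell^\xi\alpha\leq\alpha,\qquad\ell^\xi e^\xi\alpha=\alpha .
\]
We write $o_\xi(A)$ for the $<_\xi$-rank of $A$ \emph{among worms}, and $o$ for $o_0$. The following collects what we need from \cite{Veblen,BFJ,FJII,FJ}.

\begin{theorem}\label{worms}
Let $A$ be a worm.
\begin{enumerate}
\item\label{w:conj} A conjunction of worms is effectively equivalent to a worm with no new modalities.
\item\label{w:iso} Modulo equivalence, $o_\xi$ is an isomorphism from $(S_\xi,<_\xi)$ onto the ordinals, and $o_\xi(\D\xi B)=o_\xi(B)+1$ for $B\in S_\xi$. The values below $\varepsilon_0$ of $o_n$, for $n<\omega$, are exactly those taken on $\glp_\omega$ worms in $S_n$.
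\item\label{w:head} $o_\xi(A)=o_\xi(h_\xi(A))$, and $o_\xi(\D\mu^m\top)=e^{-\xi+\mu}m$ for $\xi\leq\mu$.
\item\label{w:exact} $o_{\xi+\zeta}(A)=\ell^\zeta o_\xi(A)$.
\item\label{w:limit} If $\lambda$ is a limit, then $o_\xi(A)=e^{-\xi+\lambda}o_\lambda(A)$ for all large enough $\xi<\lambda$.
\end{enumerate}
\end{theorem}

\subsection{Plan of the paper}

Section \ref{s:turing} recalls the arithmetical setting. In Section \ref{s:diagrams} we define $\A(\phi)$ and show that $\phi$ implies its disjunction, which will bound the ranks from below. Section \ref{s:solovay} embeds our trees into arithmetic to obtain the matching upper bound. We compute the ranks in Section \ref{s:ranks}, characterize their sequences in Section \ref{s:global}, and return to Turing progressions in Section \ref{s:revisited}.

\subsection{Notation}

The letters $A,B,C$ stand for worms and $k,m,n$ for natural numbers. For $\xi\leq\zeta$, we write $-\xi+\zeta$ for the $\delta$ with $\xi+\delta=\zeta$. Empty conjunctions are $\top$ and empty disjunctions are $\bot$.

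\section{Turing progressions and modal logic}\label{s:turing}

Throughout, $T$ is a sound, elementary presented extension of $\ea$. For an arithmetical sentence $\psi$, let $[k]\psi$ be the usual $\Sigma_{k+1}$ formalization of ``$T\vdash\pi\to\psi$ for some true $\Pi_k$ sentence $\pi$''; thus $[0]$ is ordinary provability. A \emph{realization} $*$ maps variables to sentences and is extended to $\glp_\omega$ formulas by reading the modalities in this way. We omit the $*$ on variable-free formulas.

We use the following standard facts \cite{Survey}.
\begin{itemize}
\item $T$ proves every realization of every theorem of $\glp_\omega$.
\item $T\vdash\sigma(x)\to[k]\sigma(\dot x)$ for $\sigma\in\Sigma_{k+1}$.
\item $T+\D k\top\vdash\mathrm I\Sigma_{k-1}$ for $k\geq1$.
\end{itemize}
Also, $\mathrm I\Sigma_{k-1}$ proves induction for formulas built from $\Sigma_{k-1}$ formulas by connectives and bounded quantifiers \cite[Section I.2]{HP}. Since $T$ is sound, $\D k\psi$ is true whenever $\psi$ is. In particular all worms are true.

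The progression $T^n_\alpha$, for $\alpha<\varepsilon_0$, starts from $T^n_0=T$, adds the $n$-consistency of $T^n_\alpha$ at stage $\alpha+1$, and takes unions at limits. We write $U\equiv V$ if $U$ and $V$ have the same theorems, and $U\equiv_nV$ if they have the same $\Pi_{n+1}$ theorems. Following \cite{FJII,Joo}, whenever progressions are mentioned we assume that $T$ is a $\Pi_1$-axiomatized extension of $\ea^+$, that is, of $\ea$ with a symbol for superexponentiation.

\begin{theorem}\label{known}
Let $A$ be a $\glp_\omega$ worm.
\begin{enumerate}
\item If $A\in S_n$, then $T+A\equiv_nT^n_{o_n(A)}$ \textup{\cite{Survey}}.
\item $T+A\equiv\bigcup_{n<\omega}T^n_{o_n(A)}$ \textup{\cite{FJII,Joo}}.
\end{enumerate}
\end{theorem}

\section{Diagrams and their worms}\label{s:diagrams}

An \emph{ordered tree} is a finite rooted tree whose nodes $v$ have ordinal labels $|v|$ that weakly increase along branches, the root having label $0$. A \emph{$\xi$-child} is a child with label $\xi$. For each node $u$ we define recursively
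\[
A_u=\bigwedge\{\D{|v|}A_v: v\text{ is a child of }u\},
\]
and we write $A_t$ for the formula at the root of $t$. By Theorem \ref{worms}.\ref{w:conj} we may regard these formulas as worms.

Fix a formula $\phi$. Let $\Gamma$ be the set of its modalities, and let $\Theta$ be the set of those $\theta$ for which some $\D\xi\theta$ is a subformula of $\phi$. Let $\Sigma$ consist of the subformulas of $\phi$ and all $\D\xi\theta$ with $\xi\in\Gamma$, $\theta\in\Theta$. For $\Phi\subseteq\Sigma$ and $\xi\in\Gamma$, put
\[
D_\xi(\Phi)=\{\theta\in\Theta:\D\xi\theta\in\Phi\},\qquad
\widehat\Phi=\bigwedge_{\psi\in\Phi}\psi\wedge\bigwedge_{\psi\in\Sigma\setminus\Phi}\neg\psi .
\]
We call $\Phi$ a \emph{type} if membership in $\Phi$ respects $\top$, $\neg$ and $\wedge$ on $\Sigma$, and $D_\zeta(\Phi)\subseteq D_\xi(\Phi)$ whenever $\xi<\zeta$. Clearly $\glp$ proves the disjunction of the $\widehat\Phi$ over all types. For types $\Phi,\Psi$, we write $\Psi\prec_\xi\Phi$ if
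\[
D_\eta(\Psi)=D_\eta(\Phi)\text{ for all }\eta\in\Gamma\cap\xi,\qquad
D_\xi(\Psi)\subsetneq D_\xi(\Phi),\qquad
\Psi\cap\Theta\subseteq D_\xi(\Phi).
\]

\begin{defi}
A \emph{$\lambda$-diagram of type $\Phi$} is an ordered tree with a type $\Phi_v$ at each node, built recursively as follows. The root has type $\Phi$. It has one child for each pair $(\xi,\theta)$ with $\lambda\leq\xi\in\Gamma$ and $\theta\in D_\xi(\Phi)$. This child receives the label $\xi$, and is the root of a $\xi$-diagram of some type $\Psi\prec_\xi\Phi$ with $\theta\in\Psi$.

A \emph{diagram for $\phi$} is a $0$-diagram whose type contains $\phi$. We set
\[
\A(\phi)=\{A_t:t\text{ is a diagram for }\phi\}.
\]
\end{defi}

\begin{lemma}\label{descent}
\begin{enumerate}
\item Diagrams have height at most $|\Theta|$. Hence $\A(\phi)$ is finite and can be computed from $\phi$ and the ordering of its modalities.
\item Let $\xi\in\Gamma$, and let $x$ belong to the subtree of a child of $u$ whose label is at least $\xi$. Then $\Phi_x\cap\Theta\subseteq D_\xi(\Phi_u)$.
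\end{enumerate}
\end{lemma}

\begin{proof}
If $v$ is a child of $u$, then $D_{|v|}(\Phi_v)\subsetneq D_{|v|}(\Phi_u)$. As labels weakly increase, the sets $D_{|v|}(\Phi_v)$ along a branch, omitting the root, form a strictly decreasing chain of proper subsets of $\Theta$. This proves the first item.

If moreover $|v|\geq\xi$, then $D_\xi(\Phi_v)\subseteq D_\xi(\Phi_u)$ and $\Phi_v\cap\Theta\subseteq D_{|v|}(\Phi_u)\subseteq D_\xi(\Phi_u)$. Applying this along the path from $u$ to $x$ gives the second item.
\end{proof}

\begin{lemma}\label{cover}
For every type $\Phi$ and ordinal $\lambda$,
\[
\widehat\Phi\vdash\bigvee\{A_t:t\text{ is a $\lambda$-diagram of type }\Phi\}.
\]
In particular, $\phi\vdash\bigvee\A(\phi)$.
\end{lemma}

\begin{proof}
We use induction on the size of $\bigcup_{\lambda\leq\xi\in\Gamma}D_\xi(\Phi)$. Let $\lambda\leq\xi\in\Gamma$ and $\theta\in D_\xi(\Phi)$. By L\"ob's axiom, $\widehat\Phi\vdash\D\xi(\theta\wedge\neg\D\xi\theta)$. Furthermore, $\widehat\Phi\vdash[\xi]\chi$ for each of the following formulas $\chi$, where $\eta\in\Gamma$ and $\theta'\in\Theta$:
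\begin{itemize}
\item $\D\eta\theta'$, when $\eta<\xi$ and $\theta'\in D_\eta(\Phi)$;
\item $\neg\D\eta\theta'$, when $\eta\leq\xi$ and $\theta'\notin D_\eta(\Phi)$;
\item $\neg\theta'$, when $\theta'\notin D_\xi(\Phi)$.
\end{itemize}
A type $\Psi$ that agrees with all these and with $\theta\wedge\neg\D\xi\theta$ satisfies $\theta\in\Psi$ and $\Psi\prec_\xi\Phi$. So $\widehat\Phi$ implies the disjunction of $\D\xi\widehat\Psi$ over such $\Psi$.

Since $D_\xi(\Psi)\subsetneq D_\xi(\Phi)$, the induction hypothesis applies to $\Psi$ and $\xi$. It yields $\widehat\Phi\vdash\bigvee_s\D\xi A_s$, where $s$ ranges over the $\xi$-diagrams that may serve as the child for $(\xi,\theta)$. Take the conjunction over all pairs $(\xi,\theta)$ and distribute. Each resulting disjunct chooses one $s$ for each pair, and thus is $A_t$ for a $\lambda$-diagram $t$ of type $\Phi$.
\end{proof}

\section{Solovay sentences for ordered trees}\label{s:solovay}

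In this section all labels and modalities are finite.

\subsection{Selecting a witness}

A Solovay construction has to choose one among several $k$-provable sentences. For $k>0$ we cannot take the one with the least witness, because $T$ may lack the induction to find it. The next lemma makes a choice by other means.

\begin{lemma}\label{select}
Given $k$ and sentences $\psi_1,\ldots,\psi_m$, there are Boolean combinations $\sigma_1,\ldots,\sigma_m$ of $\Sigma_{k+1}$ sentences such that $T$ proves, for all $j$ and all $i\neq j$,
\[
\text{\textup{(a)} }\neg(\sigma_i\wedge\sigma_j),\quad
\text{\textup{(b)} }\sigma_j\to[k]\psi_j,\quad
\text{\textup{(c)} }[k]\psi_j\to\bigvee_{l\leq m}\sigma_l,\quad
\text{\textup{(d)} }\sigma_j\to[k]\sigma_j .
\]
They are obtained by substituting the codes of the $\psi_j$ into formulas depending only on $T$, $k$ and $m$.
\end{lemma}

\begin{proof}
For $k=0$, let $\sigma_j$ say that there is a least proof of any of the $\psi_i$, and that $j$ is the least index for which it proves $\psi_j$. Assume from now on that $k\geq1$.

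\emph{Monotone witnesses.} Write $[k]\psi_j$ as $\exists y\,W_j(y)$, where $W_j(y)$ says that $y$ codes a true $\Pi_k$ sentence $\pi$ together with a $T$-proof of $\pi\to\psi_j$. Write $W_j(y)$ as $\forall z\,V_j(y,z)$ with $V_j\in\Sigma_{k-1}$, and define the $\Pi_k$ formula
\[
P_j(x)\ :=\ \forall s\ \exists y{\leq}x\ V_j(y,(s)_y).
\]
Here $(s)_y$ is the $y$th entry of the sequence $s$, or $0$ if there is none. Evidently $T$ proves that $W_j(x)$ implies $P_j(x)$, and that $P_j(x)$ implies $P_j(x')$ for $x'\geq x$.

For each number $x$, the theory $T$ proves $P_j(\bar x)\to\bigvee_{y\leq x}W_j(\bar y)$, by collecting $x+1$ counterexamples into a sequence. It also proves $W_j(\bar y)\to\psi_j$ for each $y$: either $y$ is not a code of the required form, or it supplies a proof of $\pi\to\psi_j$, to which we add the Tarski biconditional for $\pi$. These proofs are produced by elementary functions, so $T\vdash\forall x\,[0](P_j(\dot x)\to\psi_j)$. By $\Sigma_{k+1}$-completeness we get
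\begin{equation}\label{mono}
T\vdash[k]\psi_j\leftrightarrow\exists x\,P_j(x).
\end{equation}

\emph{A canonical witness.} Let $P(x)$ be $\bigvee_jP_j(x)$, and write it as $\forall z\,\neg R(x,z)$ with $R\in\Pi_{k-1}$. A \emph{run} is a coded sequence $0=a_0<\dots<a_l$ such that, for each $i<l$, we have $a_{i+1}=a_i+1+z$ for the least $z$ with $R(a_i,z)$. A run is \emph{terminal} if $P(a_l)$. Being a run is a $\Pi_k$ property. It is also expressed by connectives and bounded quantifiers applied to $R$.

Provably in $T$, there is at most one terminal run. Indeed, two runs cannot have a first index at which they differ, so one extends the other; this takes only bounded induction on their codes. A terminal run has no proper extension.

Next reason in $T+\D k\top$, so that $\mathrm I\Sigma_{k-1}$ is available, and suppose $P(x)$. The codes of runs with last term at most $x$ are elementarily bounded in $x$. Hence there is a greatest $a\leq x$ that is the last term of a run. If $P(a)$, this run is terminal. Otherwise there is a least $z$ with $R(a,z)$, and we extend the run by $a'=a+1+z$. By maximality $a'>x$, so $P(a')$ holds by monotonicity. In both cases a terminal run exists.

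\emph{The sentences.} Let $\tau_j$ be the $\Sigma_{k+1}$ sentence saying that some run has a last term $a$ with $P_j(a)\wedge\bigwedge_{i<j}\neg P_i(a)$. Such a run is terminal, so the $\tau_j$ satisfy (a). They satisfy (b) by \eqref{mono} and (d) by $\Sigma_{k+1}$-completeness. Under the assumption $\D k\top$ they also satisfy (c). Now take
\[
\sigma_1=\tau_1\vee\Big([k]\bot\wedge\bigwedge_i\neg\tau_i\Big),\qquad \sigma_j=\tau_j\quad(j>1).
\]
This preserves (a) and makes (c) unconditional. It preserves (b) and (d) because $[k]\bot$ implies $[k]\chi$ for every $\chi$.
\end{proof}

\subsection{The sentences and their strength}

Fix an ordered tree with root $r$. By the simultaneous fixed point lemma we choose sentences $L_u$, one for each node, as follows. For each $u$ and $k$, apply Lemma \ref{select} to $k$ and the sentences $\neg L_v$, with $v$ ranging over the $k$-children of $u$. This gives a sentence $\sigma_v$ for every $v\neq r$. For $k\leq\omega$ define recursively
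\begin{gather*}
M_r=\top,\qquad M_v=N_{u,|v|}\wedge\sigma_v\quad\text{for $v$ a child of $u$},\\
N_{u,k}=M_u\wedge\bigwedge\{\neg\sigma_v:v\text{ is a child of }u,\ |v|<k\}.
\end{gather*}
The fixed point equations are $T\vdash L_u\leftrightarrow N_{u,\omega}$.

These sentences describe a walk from the root. At $u$, it moves to the child $v$ of least label for which $\sigma_v$ holds, and stops if there is none. Thus $M_u$ says that the walk reaches $u$, and $L_u$ that it stops there. Note that $N_{u,|u|}$ is equivalent to $M_u$.

\begin{lemma}\label{walk}
$T$ proves the following.
\begin{enumerate}
\item\label{k:part} Exactly one $L_x$ holds, and $M_u$ holds if and only if this $x$ is in the subtree of $u$. Also, $N_{u,k}\leftrightarrow L_u\vee\bigvee\{M_v:v\text{ is a child of }u,\ |v|\geq k\}$.
\item\label{k:pers} $N_{u,k}\to[k]N_{u,k}$, for $|u|\leq k<\omega$.
\item\label{k:leave} $M_u\to[\,|u|\,]\neg L_u$, for $u\neq r$.
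\item\label{k:see} $N_{u,k+1}\to\D kL_v$, for $v$ a $k$-child of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item \ref{k:part} follows from (a) by propositional logic, Item \ref{k:leave} from (b), and Item \ref{k:see} from (c). For Item \ref{k:pers}, recall that labels weakly increase. So $N_{u,k}$ is a conjunction of sentences $\sigma_x$ with $|x|\leq k$ and sentences $\neg\sigma_x$ with $|x|<k$. The former imply their own $k$-provability by (d) and monotonicity. The latter do so because they are Boolean combinations of $\Sigma_k$ sentences, and hence $\Sigma_{k+1}$.
\end{proof}

The worms of the tree measure the strength of these sentences exactly.

\begin{lemma}\label{strength}
Let $u\neq r$ have label $k$.
\begin{enumerate}
\item $T\vdash L_u\to A_u\wedge[k]\neg A_u$.
\item If $u$ is a child of $r$, then $T+L_u$ is consistent.
\item If $u$ is the only child of $r$, then $T\vdash L_u\leftrightarrow A_u\wedge[k]\neg A_u$.
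\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction from the leaves that $T$ proves
\[
L_u\to A_u,\qquad M_u\wedge A_u\to L_u,\qquad M_u\to[k]\neg A_u .
\]
For each child $v$ of $u$, Lemma \ref{walk}.\ref{k:see} and the induction hypothesis give $L_u\to\D{|v|}A_v$, whence the first implication. The induction hypothesis also gives $M_v\to[\,|v|\,]\neg A_v$, so $M_v\to\neg A_u$. With Lemma \ref{walk}.\ref{k:part} this yields the second. By Items \ref{k:pers} and \ref{k:leave} of that lemma, $M_u\to[k](M_u\wedge\neg L_u)$. The third implication therefore follows from the second. This proves Item 1.

For each child $v$ of $r$ the worm $\D{|v|}A_v$ is true, so $M_v$ is false. Thus $L_r$ is true, and so is $\D kL_u$ by Lemma \ref{walk}.\ref{k:see}. This proves Item 2.

For Item 3, reason in $T$ from $A_u\wedge[k]\neg A_u$. Since $L_u$ provably implies $A_u$, we have $[k]\neg L_u$. As $u$ has no siblings, (c) gives $M_u$. Together with $A_u$ this gives $L_u$.
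\end{proof}

\subsection{Realizing a diagram}

A type $\Phi$ is \emph{reflexive} if $\Phi\cap\Theta\subseteq D_k(\Phi)$ for all $k\in\Gamma$. We use the sentences $L_v$ of an ordered tree $t^+$ of one of two kinds.
\begin{enumerate}
\item[(I)] The tree $t^+$ consists of a new root whose children are the roots of diagrams for $\phi$. These children get a label that does not exceed any member of $\Gamma$.
\item[(II)] The tree $t^+$ is a diagram for $\phi$ of reflexive type.
\end{enumerate}
In both cases we let $p^*$ be the disjunction of the $L_v$ such that $v$ has a type and $p\in\Phi_v$.

\begin{lemma}\label{truth}
Let $v$ be a node with a type and let $\psi\in\Sigma$. Then $T\vdash L_v\to\psi^*$ if $\psi\in\Phi_v$, and $T\vdash L_v\to\neg\psi^*$ otherwise.
\end{lemma}

\begin{proof}
By induction on $\psi$. Variables are handled by Lemma \ref{walk}.\ref{k:part}, and Boolean cases are immediate. Let $\psi=\D k\theta$. On the path from the root of its diagram to $v$, let $u$ be the last node with $|u|\leq k$. The later nodes on this path have labels above $k$. Hence $D_k(\Phi_u)=D_k(\Phi_v)$ and $T\vdash L_v\to N_{u,k+1}$.

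If $\theta\in D_k(\Phi_u)$, then $u$ has a $k$-child $x$ with $\theta\in\Phi_x$. By Lemma \ref{walk}.\ref{k:see}, $L_v$ implies $\D kL_x$, and hence $\D k\theta^*$ by the induction hypothesis.

Suppose $\theta\notin D_k(\Phi_u)$. By Lemma \ref{walk}.\ref{k:pers}, $L_v$ implies $[k]N_{u,k}$. By Lemmas \ref{walk}.\ref{k:part} and \ref{descent} and the induction hypothesis,
\[
T\vdash N_{u,k}\to L_u\vee\neg\theta^* .
\]
If $u$ is not the root of $t^+$, then $L_v$ implies $[k]\neg L_u$ by Lemma \ref{walk}.\ref{k:leave} and monotonicity. If it is, we are in case (II); then $\theta\notin\Phi_u$ by reflexivity, so $T\vdash L_u\to\neg\theta^*$. Either way, $L_v$ implies $[k]\neg\theta^*$.
\end{proof}

\begin{theorem}\label{atom}
Let $\phi$ be a $\glp_\omega$ formula with no modality below $n$, and let $A\in\A(\phi)$. Then there is a realization such that
\[
T\vdash A\wedge[n]\neg A\to\phi^* .
\]
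\end{theorem}

\begin{proof}
Take a diagram $t$ for $\phi$ with $A=A_t$, and attach it as the only child, with label $n$, of a new root. Apply Lemmas \ref{strength}.3 and \ref{truth}.
\end{proof}

\section{Well-founded orders on formulas}\label{s:ranks}

We now allow arbitrary ordinal modalities again.

\begin{lemma}\label{sharp}
If $A\in\A(\phi)$, then $\phi\wedge A\nvdash\D0A$. Consequently, $\phi$ is consistent if and only if $\A(\phi)\neq\varnothing$.
\end{lemma}

\begin{proof}
Suppose that $\phi\wedge A_t\vdash\D0A_t$ for a diagram $t$ for $\phi$. A derivation mentions finitely many modalities, among them $0$. Rename them as $0,1,2,\ldots$ in increasing order. This gives a $\glp_\omega$ derivation, and turns $t$ into a diagram for the renamed formula. So we may assume that all modalities are finite.

Take the realization of Theorem \ref{atom} with $n=0$. Then $T\vdash A_t\wedge[0]\neg A_t\to\D0A_t$, that is, $T\vdash[0]\neg A_t\to\neg A_t$. By L\"ob's theorem $T\vdash\neg A_t$, although $A_t$ is true. The last claim follows using Lemma \ref{cover}.
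\end{proof}

For consistent $\phi$ we may therefore define $m_\xi(\phi)=\min_{A\in\A(\phi)}o_\xi(A)$.

\begin{lemma}\label{compare}
Let $\phi$ be consistent and $B\in S_\xi$.
\begin{enumerate}
\item $B<_\xi\phi$ if and only if $o_\xi(B)<m_\xi(\phi)$.
\item If $o_\xi(B)=m_\xi(\phi)$, then $\D\xi\phi\vdash\D\xi B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Items \ref{w:iso} and \ref{w:head} of Theorem \ref{worms} throughout. If $o_\xi(B)<m_\xi(\phi)$, then $A\vdash h_\xi(A)\vdash\D\xi B$ for each $A\in\A(\phi)$. So $\phi\vdash\D\xi B$ by Lemma \ref{cover}.

Conversely, suppose that $\phi\vdash\D\xi B$ and $o_\xi(A)\leq o_\xi(B)$ for some $A\in\A(\phi)$. Then $\D\xi B\vdash\D\xi h_\xi(A)$. By \eqref{head} we get $\phi\wedge A\vdash\D0A$, contrary to Lemma \ref{sharp}.

If $o_\xi(B)=m_\xi(\phi)$, then each $A\in\A(\phi)$ implies $B$ or implies $\D\xi B$. Hence $\phi\vdash B\vee\D\xi B$, and Item 2 follows by transitivity.
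\end{proof}

\begin{theorem}\label{main}
For every ordinal $\xi$, the relation $<_\xi$ is well-founded on the consistent formulas of $\glp$. Its rank function, determined by $\Omega_\xi(\psi)=\sup\{\Omega_\xi(\phi)+1:\phi<_\xi\psi\}$, is
\[
\Omega_\xi(\phi)=\min_{A\in\A(\phi)}\ell^\xi o(A).
\]
Moreover, $\Omega_\xi(A)=o_\xi(A)$ for worms $A$, and $\Omega_\xi(\phi\vee\psi)=\min(\Omega_\xi(\phi),\Omega_\xi(\psi))$ for consistent $\phi,\psi$.
\end{theorem}

\begin{proof}
The right-hand side of the display is $m_\xi(\phi)$, by Theorem \ref{worms}.\ref{w:exact}. Let $A$ be a worm and $B\in S_\xi$. Then $B<_\xi A$ is equivalent both to $o_\xi(B)<o_\xi(A)$ and to $o_\xi(B)<m_\xi(A)$. As $o_\xi(B)$ can be any ordinal, $m_\xi(A)=o_\xi(A)$.

Let $\phi<_\xi\psi$, both consistent, and choose $B\in S_\xi$ with $o_\xi(B)=m_\xi(\phi)$. By Lemma \ref{compare}.2 we have $\psi\vdash\D\xi B$, so $m_\xi(\phi)<m_\xi(\psi)$ by Lemma \ref{compare}.1. Thus $<_\xi$ is well-founded. On the other hand, every $\alpha<m_\xi(\psi)$ equals $m_\xi(B)$ for some $B\in S_\xi$, and this $B$ satisfies $B<_\xi\psi$. So $m_\xi$ satisfies the recursion for the rank, and by induction on $m_\xi$ it is the only solution.

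Finally, $B<_\xi\phi\vee\psi$ holds if and only if $B<_\xi\phi$ and $B<_\xi\psi$. The last claim now follows from Lemma \ref{compare}.1.
\end{proof}

The ranks are the same when computed in any $\glp_\Lambda$ that contains $\phi$ and $\D\xi$. Indeed, a worm of $S_\xi$ containing a modality $\nu\geq\Lambda$ implies $\D\xi A$ for every worm $A$ of $\glp_\Lambda$. So the worms $B<_\xi\phi$ used above all lie in $\glp_\Lambda$.

Since $\psi\vdash\phi$ implies $\Omega_\xi(\psi)\geq\Omega_\xi(\phi)$, we also obtain an optimal bound in terms of the size of a formula.

\begin{cor}
Let $\phi$ be consistent, with at most $m$ subformulas of the form $\D\zeta\theta$ and no modality above $\mu$. Then $\Omega_\xi(\phi)\leq e^{-\xi+\mu}m$ for $\xi\leq\mu$, and $\Omega_\xi(\phi)=0$ for $\xi>\mu$. Equality holds for $\phi=\D\mu^m\top$.
\end{cor}

\begin{proof}
By induction on $d$, an ordered tree $t$ of height at most $d$ with labels at most $\mu$ satisfies $\D\mu^d\top\vdash A_t$. Now apply Lemma \ref{descent}.1 and Theorems \ref{main} and \ref{worms}.\ref{w:head}.
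\end{proof}

\section{A global characterization}\label{s:global}

Write $\vec\Omega(\phi)$ for the sequence $\langle\Omega_\xi(\phi)\rangle_{\xi\in\On}$. For worms, these are the sequences with $f(\xi+\zeta)=\ell^\zeta f(\xi)$ for all $\xi,\zeta$. For formulas the equation weakens to an inequality, except at limits.

\begin{theorem}\label{global}
A function $f:\On\to\On$ equals $\vec\Omega(\phi)$ for some consistent formula $\phi$ if and only if
\begin{enumerate}
\item[\textup{(G)}] $f(\xi+\zeta)\leq\ell^\zeta f(\xi)$ for all $\xi,\zeta$, and
\item[\textup{(L)}] for each limit $\lambda$, we have $f(\lambda)=\ell^{-\xi+\lambda}f(\xi)$ for all large enough $\xi<\lambda$.
\end{enumerate}
The formula can always be taken to be a disjunction of worms.
\end{theorem}

\begin{proof}
Let $f=\vec\Omega(\phi)$. Given $\xi$, choose $A\in\A(\phi)$ with $o_\xi(A)=f(\xi)$. Then $f(\xi+\zeta)\leq o_{\xi+\zeta}(A)=\ell^\zeta f(\xi)$, which is (G). Given a limit $\lambda$, for all large enough $\xi<\lambda$ the equation of Theorem \ref{worms}.\ref{w:limit} holds for all the finitely many $A\in\A(\phi)$. As $e^{-\xi+\lambda}$ is increasing, taking minima gives $f(\xi)=e^{-\xi+\lambda}f(\lambda)$. Applying $\ell^{-\xi+\lambda}$ gives (L).

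Conversely, assume (G) and (L). By (G), $f$ is weakly decreasing, so it drops only finitely often. Let $\beta_1<\dots<\beta_r$ list the ordinals $\gamma+1$ with $f(\gamma+1)<\ell f(\gamma)$. Put $\beta_0=0$ and $\beta_{r+1}=\infty$. By induction on $\eta$, using (L) at limits,
\begin{equation}\label{block}
f(\eta)=\ell^{-\beta_j+\eta}f(\beta_j)\qquad\text{for }\beta_j\leq\eta<\beta_{j+1}.
\end{equation}

For each $j\leq r$, choose $B_j\in S_{\beta_j}$ with $o_{\beta_j}(B_j)=f(\beta_j)$. Let $A_0=B_0$. For $j>0$, write $\beta_j=\gamma+1$, choose $C\in S_\gamma$ with $o_\gamma(C)=f(0)$, and let $A_j$ be the concatenation $B_j\D\gamma C$.

The $\beta_j$-head of $A_j$ is $B_j$. So for $\eta\geq\beta_j$ we have $o_\eta(A_j)=\ell^{-\beta_j+\eta}f(\beta_j)$. This is at least $f(\eta)$ by (G), and it equals $f(\eta)$ for $\eta<\beta_{j+1}$ by \eqref{block}. For $\eta<\beta_j$ we use $C<_\gamma A_j$ to get $o_\eta(A_j)\geq o_\gamma(A_j)>f(0)\geq f(\eta)$. Hence $f(\eta)=\min_jo_\eta(A_j)$ for every $\eta$, and $f=\vec\Omega(A_0\vee\dots\vee A_r)$ by Theorem \ref{main}.
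\end{proof}

This class of sequences lies strictly between those of worms and the $\ell$-sequences of \cite{Models}. The formula $\D1\top\vee\D0\D1\top$ has the sequence $(\omega,0,0,\ldots)$, which belongs to no worm. On the other side, consider two $\ell$-sequences discussed in \cite{Models}. The sequence $(\omega^{\omega+1},\omega,1,0,\ldots)$ satisfies $f(n+1)\leq\ell f(n)$ for all $n$, but violates (G) because $\ell^2\omega^{\omega+1}=0$. So it is the spectrum of a theory \cite{Joo} and yet belongs to no formula. The sequence that is $\varepsilon_0$ below $\omega$ and $0$ afterwards satisfies (G), but violates (L) because $\ell^\omega\varepsilon_0=1$.

\section{Turing progressions revisited}\label{s:revisited}

In this section $\phi$ is a consistent $\glp_\omega$ formula, so its ranks are below $\varepsilon_0$. The $\Pi_{n+1}$-ordinal of a theory $U$ is the supremum of the $\alpha$ such that $U$ proves $T^n_\alpha$.

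\begin{theorem}\label{turing}
\begin{enumerate}
\item For every realization and every $n$, the theory $T+\phi^*$ proves $T^n_{\Omega_n(\phi)}$.
\item There is a realization such that, for all $n$, the $\Pi_{n+1}$-ordinal of $T+\phi^*$ is exactly $\Omega_n(\phi)$.
\item There is a realization such that $T+\phi^*\equiv_0T^0_{\Omega_0(\phi)}$. More generally, if $\phi$ has no modality below $n$, there is one such that $T+\phi^*\equiv_nT^n_{\Omega_n(\phi)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. For each $A\in\A(\phi)$ we have $o_n(A)\geq\Omega_n(\phi)$, so $T+A$ proves $T^n_{\Omega_n(\phi)}$ by Theorem \ref{known}.2. Now use Lemma \ref{cover}.

2. Attach all diagrams for $\phi$ to a new root as $0$-children, and take the realization of Lemma \ref{truth}. Given $n$, choose a child $w$ of the root with $o_n(A_w)=\Omega_n(\phi)$, and let $B=h_n(A_w)$. By Lemmas \ref{strength} and \ref{truth}, the theory $T+L_w$ is consistent and proves $\phi^*\wedge A_w\wedge[0]\neg A_w$. By \eqref{head} it refutes $\D nB$. Hence $T+\phi^*\nvdash\D nB$. But $\D nB$ is a $\Pi_{n+1}$ sentence, and $o_n(\D nB)=\Omega_n(\phi)+1$. So $T^n_{\Omega_n(\phi)+1}$ proves it, by Theorem \ref{known}.1. With Item 1, this gives the claim.

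3. Choose $A\in\A(\phi)$ with $o_n(A)=\Omega_n(\phi)$; note that $A\in S_n$. Take the realization of Theorem \ref{atom}. Let $\pi$ be a $\Pi_{n+1}$ theorem of $T+\phi^*$, so that
\[
T\vdash\neg\pi\to([n]\neg A\to\neg A).
\]
We now use Kreisel's argument for the conservativity of inconsistency statements. By $\Sigma_{n+1}$-completeness, $\neg\pi$ implies $[n]\neg\pi$, hence $[n]([n]\neg A\to\neg A)$, and hence $[n]\neg A$ by L\"ob's axiom. With the display this gives $T\vdash\neg\pi\to\neg A$. So $T+A\vdash\pi$, and $T^n_{\Omega_n(\phi)}\vdash\pi$ by Theorem \ref{known}.1. The other inclusion is Item 1.
\end{proof}

The restriction on modalities in Item 3 is needed: all ranks of $[0]\bot$ are zero, but $T+[0]\bot\not\equiv_1T$.

Nor can Items 2 and 3 always be achieved by the same realization. Let $A=\D1\top$ and
\[
\phi=(A\wedge\D0p)\vee(\D0A\wedge[0]\neg p).
\]
Then $\phi\vdash A\vee\D0A$, and substituting $\top$ or $\bot$ for $p$ turns $\phi$ into $A$ or $\D0A$, up to equivalence. So $\Omega_0(\phi)=\omega$ and $\Omega_1(\phi)=0$ by Lemma \ref{compare}. Suppose $T+\phi^*\equiv_0T^0_\omega$. Then $T+A$ proves the $\Pi_1$ consequence $\D0p^*\vee\D0A$ of $\phi^*$. By L\"ob's axiom, $\D0A$ implies $\D0(A\wedge\neg\D0A)$, and therefore $\D0p^*$. Thus $T+\phi^*\vdash A$, and its $\Pi_2$-ordinal is not zero.

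It remains to determine when the full equivalence of Theorem \ref{known}.2 holds for a realization of $\phi$. We need the following lemma, which Beklemishev \cite{Unif} proved for $\pa$. Our construction gives it for $T$.

\begin{lemma}\label{unify}
Let $\psi$ be a $\glp_N$ formula, where $0<N<\omega$. Then $T\vdash\psi^*$ for some realization if and only if $[0]\psi\wedge\D N\top$ is consistent.
\end{lemma}

\begin{proof}
If $T\vdash\psi^*$, then $[0]\psi^*\wedge\D N\top$ is true, so the modal formula is consistent.

For the converse, form $\Gamma$, $\Theta$ and types for $\psi_0=\psi\wedge\neg\D0\neg\psi$. Let $\rho$ be the conjunction of all $\theta\to\D k\theta$ with $\theta\in\Theta$ and $k\in\Gamma$. We have $\D k\theta\vdash[N]\D k\theta$ and $\neg\D k\theta\vdash[N]\neg\theta$, so $\glp\vdash[N]\rho$. Also $[0]\psi\vdash[N]\psi_0$. Hence $[0]\psi\wedge\D N\top\vdash\D N(\psi_0\wedge\rho)$, and $\psi_0\wedge\rho$ is consistent.

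It follows that there is a reflexive type $\Phi\ni\psi_0$ with $\widehat\Phi$ consistent. By Lemma \ref{cover} there is a $0$-diagram of type $\Phi$. Since $\psi\in\Phi$ and $\neg\psi\notin D_0(\Phi)$, Lemma \ref{descent}.2 shows that $\psi$ belongs to the type of every node. Case (II) of Lemma \ref{truth}, with Lemma \ref{walk}.\ref{k:part}, gives $T\vdash\psi^*$.
\end{proof}

\begin{theorem}\label{equal}
Let $A\in\A(\phi)$ satisfy $o(A)=\Omega_0(\phi)$, and let $N>0$ be a natural number above all modalities of $\phi$. The following are equivalent:
\begin{enumerate}
\item $T+\phi^*\equiv\bigcup_{n<\omega}T^n_{\Omega_n(\phi)}$ for some realization;
\item $\phi\vdash A$, and $[0](A\to\phi)\wedge\D N\top$ is consistent.
\end{enumerate}
In particular, the first condition is decidable.
\end{theorem}

\begin{proof}
We begin with an observation: if a $\glp_\omega$ worm $B$ satisfies $\phi\vdash B$ and $T\vdash B\to\phi^*$, then $\Omega_n(\phi)=o_n(B)$ for all $n$. The inequality $\geq$ follows from $\phi\vdash B$. If it were strict, then $\phi\vdash\D nh_n(B)$ by Lemma \ref{compare}. By \eqref{head} we would get $T\vdash B\to\D0B$, so that $T$ refutes the true sentence $B$ by L\"ob's theorem.

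Assume 2. Lemma \ref{unify} gives a realization with $T\vdash A\to\phi^*$, so $T+\phi^*\equiv T+A$. The observation and Theorem \ref{known}.2 yield 1.

Assume 1. Then $\phi^*$ follows from $T$ and finitely many theories $T^n_{\alpha+1}$ with $\alpha<\Omega_n(\phi)$. For each of them choose $C\in S_n$ with $o_n(C)=\alpha$. We have $\phi\vdash\D nC$ by Lemma \ref{compare}, and $T+\D nC$ proves $T^n_{\alpha+1}$ by Theorem \ref{known}.2. The conjunction of these formulas $\D nC$ is equivalent to a worm $B$ with $\phi\vdash B$ and $T\vdash B\to\phi^*$. By the observation, $o(B)=\Omega_0(\phi)=o(A)$, so $B$ is equivalent to $A$. Now 2 follows from Lemma \ref{unify}.

Consistency is decidable by Lemmas \ref{descent} and \ref{sharp}. So we can find $A$, as a $<_0$-least member of $\A(\phi)$, and test condition 2.
\end{proof}

Two questions remain open. For a fixed $n>0$, we do not have a criterion for $T+\phi^*\equiv_n\bigcup_{i\leq n}T^i_{\Omega_i(\phi)}$ to hold under some realization. Also, Theorems \ref{main} and \ref{global} cover all ordinals, whereas the results of this section concern $\glp_\omega$. The theories of iterated truth of \cite{BP} are a natural setting in which to extend them.

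\begin{thebibliography}{99}

\bibitem{Art} S.~N. Artemov. On modal logics axiomatizing provability. \emph{Math. USSR Izvestiya} 27, 1986.

\bibitem{BS} J. Becker and B. Sierra Miranda. Solovay's construction via proof search. arXiv:2611.17165, 2026.

\bibitem{Bek04} L.~D. Beklemishev. Provability algebras and proof-theoretic ordinals, I. \emph{Ann. Pure Appl. Logic} 128, 2004.

\bibitem{Survey} L.~D. Beklemishev. Reflection principles and provability algebras in formal arithmetic. \emph{Russian Math. Surveys} 60, 2005.

\bibitem{Veblen} L.~D. Beklemishev. Veblen hierarchy in the context of provability algebras. In \emph{Logic, Methodology and Philosophy of Science, Proceedings of the Twelfth International Congress}, 2005.

\bibitem{Bek10} L.~D. Beklemishev. Kripke semantics for provability logic GLP. \emph{Ann. Pure Appl. Logic} 161, 2010.

\bibitem{Bek11} L.~D. Beklemishev. A simplified proof of arithmetical completeness theorem for provability logic GLP. \emph{Proc. Steklov Inst. Math.} 274, 2011.

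\bibitem{Bek18} L.~D. Beklemishev. Reflection calculus and conservativity spectra. \emph{Russian Math. Surveys} 73, 2018.

\bibitem{Bek22} L.~D. Beklemishev. Conservativity spectra and generalized Ignatiev model. arXiv:2203.08583, 2022.

\bibitem{Unif} L.~D. Beklemishev. On the unification problem for GLP. arXiv:2404.04893, 2024.

\bibitem{BFJ} L.~D. Beklemishev, D. Fern\'andez-Duque and J.~J. Joosten. On provability logics with linearly ordered modalities. \emph{Studia Logica} 102, 2014.

\bibitem{BG} L.~D. Beklemishev and D. Gabelaia. Topological completeness of the provability logic GLP. \emph{Ann. Pure Appl. Logic} 164, 2013.

\bibitem{BP} L.~D. Beklemishev and F.~N. Pakhomov. Reflection algebras and conservation results for theories of iterated truth. \emph{Ann. Pure Appl. Logic} 173, 2022.

\bibitem{Poly} D. Fern\'andez-Duque. The polytopologies of transfinite provability logic. \emph{Arch. Math. Logic} 53, 2014.

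\bibitem{FJII} D. Fern\'andez-Duque and J.~J. Joosten. Well-orders in the transfinite Japaridze algebra II: Turing progressions and their well-orders. arXiv:1204.4743, 2012.

\bibitem{Hyp} D. Fern\'andez-Duque and J.~J. Joosten. Hyperations, Veblen progressions and transfinite iteration of ordinal functions. \emph{Ann. Pure Appl. Logic} 164, 2013.

\bibitem{Models} D. Fern\'andez-Duque and J.~J. Joosten. Models of transfinite provability logic. \emph{J. Symbolic Logic} 78, 2013.

\bibitem{FJ} D. Fern\'andez-Duque and J.~J. Joosten. Well-orders in the transfinite Japaridze algebra. \emph{Logic J. IGPL} 22, 2014.

\bibitem{HP} P. H\'ajek and P. Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.

\bibitem{Ign} K.~N. Ignatiev. On strong provability predicates and the associated modal logics. \emph{J. Symbolic Logic} 58, 1993.

\bibitem{Jap} G.~K. Japaridze. The polymodal logic of provability. In \emph{Intensional Logics and Logical Structure of Theories}, Tbilisi, 1988.

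\bibitem{JJM} D. de Jongh, M. Jumelet and F. Montagna. On the proof of Solovay's theorem. \emph{Studia Logica} 50, 1991.

\bibitem{Joo} J.~J. Joosten. Turing--Taylor expansions for arithmetic theories. \emph{Studia Logica} 104, 2016.

\bibitem{PW} F. Pakhomov and J. Walsh. Reflection ranks and ordinal analysis. \emph{J. Symbolic Logic} 86, 2021.

\bibitem{Sha11} D.~S. Shamkanov. Interpolation properties for provability logics GL and GLP. \emph{Proc. Steklov Inst. Math.} 274, 2011.

\bibitem{Sha25} D.~S. Shamkanov. (Non-)well-founded derivations in the provability logic GLP. arXiv:2504.01388, 2025.

\bibitem{Sol} R.~M. Solovay. Provability interpretations of modal logic. \emph{Israel J. Math.} 25, 1976.

\end{thebibliography}

\end{document}
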